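\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Keep}{Keep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\side}{side}

\title{The limit point in the Jante's law process beyond convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the Jante's law process, $N$ individuals hold opinions in $\R^d$, and the one furthest from the centre of mass repeatedly draws a new opinion from a fixed distribution $\nu$. Crane and Volkov proved that the limiting consensus is absolutely continuous when $\nu$ is uniform on a convex body. We show that the limit exists for every $\nu$, and we identify the absolutely continuous part of its law whenever $\nu$ has a density and is locally doubling. In particular, the limit is absolutely continuous for every measurable density that is bounded above and below on a smooth or Lipschitz domain. The corresponding statement for arbitrary sets is false. For $d\ge2$ and large $N$ we construct a compact set, whose uniform distribution is doubling, for which the limit lies in a Lebesgue null set with probability close to one.
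\end{abstract}

\section{Introduction}

\subsection{The Jante's law process}

Fix integers $d\ge1$ and $N\ge3$, and put $M=N-1$. We write $\lambda$ for Lebesgue measure on $\R^d$ and $B(x,\rho)$ for the open Euclidean ball. Given a probability measure $\nu$ on $\R^d$, the \emph{Jante's law process} maintains a \emph{core} of $M$ points. At each step a new point with law $\nu$ arrives, and among the $N$ points now present, one that is furthest from their centre of mass is thrown out. Ties may be broken by any rule. If the new point survives, we say that it \emph{enters} the core. The core \emph{converges} to $\xi$ if all of its points tend to $\xi$.

Grinfeld, Volkov and Wade \cite{GVW} proved convergence for the uniform distribution on a cube. Crane and Volkov \cite{CV} proved that $\xi$ is absolutely continuous for the uniform distribution on any convex body. They left open the case of non-convex sets, even those with smooth boundary \cite[Appendix 3]{CV}, and asked whether the law of $\xi$ is always absolutely continuous with respect to $\nu$ \cite[\S1.4]{CV}. {\bf Our aim is to remove convexity and uniformity from their theorem, and to show that a hypothesis on the local density of $\nu$ is needed in their place.}

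\subsection{General sampling measures}

To include unbounded convex bodies, we allow any nonzero Borel measure $\nu$ with $\sup_x\nu(B(x,1))<\infty$, and let points arrive as a Poisson process of intensity $\nu(dx)\,dt$. For a probability measure this is a time change of the process above. The initial points always lie in $\supp\nu$.

When $\nu$ has a density $f$, we also take the initial points to be distinct. Ties then have probability zero. Let $\Keep(S)$ be the set of points that would enter the core $S$, and let $Y(0),Y(1),\dots$ be the successive distinct cores. Given $Y(n)=S$, the next point to enter has law $\nu$ conditioned on $\Keep(S)$. Multiplying $\nu$ by a constant does not change this chain.

\begin{defn}
The measure $\nu$ is \emph{regular} if each point of $\supp\nu$ has a neighbourhood $U$ and constants $D,\rho_*>0$ such that
\begin{equation}\label{doubling}
\nu(B(x,2\rho))\le D\,\nu(B(x,\rho))\qquad(x\in U\cap\supp\nu,\ \rho\le\rho_*).
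\end{equation}
A point $x\in\supp\nu$ is \emph{thick} if there is $c>0$ such that for all $\rho<c$,
\begin{equation}\label{thick}
\lambda\{z\in B(x,\rho): f(z)\ge c\rho^{-d}\nu(B(x,\rho))\}\ge c\rho^d .
\end{equation}
A set $A\subset\supp\nu$ is \emph{porous} if there is $c>0$ such that every ball $B(y,\rho)$ with $y\in A$ and $\rho<c$ contains a ball $B(y',c\rho)$ with $y'\in\supp\nu$ that misses $A$.
\end{defn}

Regularity is equivalent to Assumption 2 of Kennerberg and Volkov \cite{KV}, which appears as Condition B in \cite{CV}. By Lebesgue's differentiation theorem, $\nu$-almost every point is thick. If $\nu$ is uniform on a set $\B$, the thick points are those at which $\B$ has positive lower density.

\subsection{Outline and results}

After some preliminaries in \S\ref{S:prelim}, we show in \S\ref{S:conv} that the limit point always exists.

\begin{thm}\label{T:conv}
For every $\nu$, the core almost surely converges to a point $\xi\in\R^d$.
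\end{thm}

Our main positive result is proved in \S\ref{S:escape} and \S\ref{S:ac}.

\begin{thm}\label{T:ac}
Let $\nu$ be regular and have a density. For any initial core, $\P(\xi\in A)=0$ whenever
\begin{itemize}
\item[(a)] $A$ is a $\nu$-null Borel set of thick points, or
\item[(b)] $A$ is compact and porous.
\end{itemize}
\end{thm}

So the absolutely continuous part of the law of $\xi$, with respect to $\nu$, is exactly its restriction to the thick points. For a regular uniform distribution on $\B$, almost surely $\B$ has either density $1$ or lower density $0$ at $\xi$, and the law of $\xi$ is absolutely continuous if and only if the second alternative has probability zero.

\begin{coro}\label{C:main}
Let $\B$ be a closed set such that $\lambda(\B\cap B(x,\rho))\ge c\rho^d$ for $x\in\B$ and $\rho\le1$, with $c>0$ locally uniform in $x$. Suppose that $f$ vanishes off $\B$, and is bounded away from $0$ and $\infty$ on bounded subsets of $\B$. Then $\xi$ is absolutely continuous.
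\end{coro}

Indeed, $\nu$ is then regular and every point of $\B$ is thick. The corollary covers convex bodies, which gives the main theorem of \cite{CV}, and all smooth or Lipschitz domains. It assumes no continuity of $f$. Theorem~\ref{T:ac} also gives absolute continuity for every Beta distribution on $[0,1]$, and for the uniform distribution on the cusp $\{0\le x_1\le1,\ 0\le x_2\le x_1^2\}$, whose tip is porous.

One might expect the limit to be absolutely continuous for the uniform distribution on every set, since the process tends to favour crowded regions. In \S\ref{S:singular} we disprove this.

\begin{thm}\label{T:singular}
Let $d\ge2$ and $\eps>0$. For every sufficiently large $N$ there is a compact set $\B\subset\R^d$ with the following properties. It is the closure of its interior, $\lambda(\partial\B)=0$, and the uniform distribution on $\B$ is regular. For the process started from $N$ independent uniform points of $\B$,
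$$\P(\xi\in\partial\B)\ge1-\eps .$$
\end{thm}

Thus Conditions A, B and C of \cite[Appendix 3]{CV} do not imply Condition D, that $\xi$ is almost surely an interior point. In the appendix we give, for every $d$ and $N$, an unbounded density for which $\xi$ has an atom.

Two questions remain open. We do not know whether a uniform distribution can have a singular limit when $d=1$ or when $N$ is small. Nor do we know whether Theorem~\ref{T:ac}(a) holds for measures that are doubling only at the points of $A$.

\subsection{Related work}

Kennerberg and Volkov \cite{KV} proved that for regular $\nu$ the core either converges or tends to infinity, and they excluded escape for $d=1$ under a tail condition. Theorem~\ref{T:conv} removes both regularity and the possibility of escape. Their paper also allows several points to be replaced at once, which we do not consider. The Lyapunov function that we use comes from \cite{GVW}, and the idea of reducing it by an arrival near a core point comes from \cite{KV}.

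The proof in \cite{CV} uses translation invariance, and couples the process exactly with the Lebesgue process away from the boundary. A rough density allows no such coupling. We instead reveal only those binary digits of the points that the dynamics needs, and compare the laws of these digits in the manner of Kakutani \cite{Ka}. Comparing measures through the revealment of an algorithm is an idea from percolation; see Dewan and Muirhead \cite{DM}, and Schramm and Steif \cite{SS} for revealment. Our use of a square function, followed by an induction on density, is analogous to the perturbation theory of elliptic measure \cite{FKP} and to the extrapolation of Carleson measures \cite{AHMTT}. Our proofs do not use the continuity theorems of \cite{CV}.

\section{Preliminaries}\label{S:prelim}

For a core $S=\{x_1,\dots,x_M\}$ with centre of mass $\mu(S)$, put
$$r(S)=\Big(\sum_{i<j}|x_i-x_j|^2\Big)^{1/2},\quad \rad(S)=\max_i|x_i-\mu(S)|,\quad \sep(S)=\min_{i\ne j}|x_i-x_j|.$$
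Then $\rad(S)\le\operatorname{diam}S\le r(S)\le M\rad(S)$. Let $m_j$ and $\mu'$ be the centres of mass of $S\setminus\{x_j\}$ and $S\cup\{z\}$. Expanding squares, as in \cite[Lemma 1]{CV}, shows that replacing $x_j$ by $z$ lowers $r^2$ by
\begin{equation}\label{identity}
(M-1)\big(|x_j-m_j|^2-|z-m_j|^2\big)=(M+1)\big(|x_j-\mu'|^2-|z-\mu'|^2\big).
\end{equation}
Hence each step retains $M$ of the $N$ points for which $r$ is smallest. Put $c_0=1/(4M^2)$, and call a step a \emph{contraction} if it multiplies $r$ by at most $1-c_0$.

\begin{lemma}\label{L:basic}
(a) The quantity $r$ never increases. A point that enters $S$ lies within $2r(S)$ of every point of $S$, and within $\frac{M+1}{M-1}\rad(S)$ of $\mu(S)$.

(b) If $r(S)>0$, there is $x^*\in S$ such that every arrival in $B(x^*,c_0r(S))$ enters and causes a contraction.
\end{lemma}

\begin{proof}
(a) An entering point $z$ is within $r(S)$ of a surviving point. Also, by \eqref{identity}, $|z-m_j|\le|x_j-m_j|$ for some $j$, which gives the last bound.

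(b) Assume that $\mu(S)=0$ and $|x_1|=R=\rad(S)$, and put $t=1/(M-1)$, so that $m_1=-tx_1$. Choose $x^*\in S$ with $x^*\cdot x_1\le0$. Then $|x^*-m_1|\le R\sqrt{1+t^2}\le R(1+t/2)$. If $|z-x^*|\le tR/4$, replacing $x_1$ by $z$ lowers $r^2$ by at least
$$(M-1)R^2\big((1+t)^2-(1+3t/4)^2\big)\ge R^2/2\ge 2c_0r(S)^2 .$$
Finally, $tR/4\ge c_0r(S)$.
\end{proof}

For a sequence of cores, we write $r_n$ for the value of $r$ at step $n$, and $\tau(\rho)=\min\{n:r_n\le\rho\}$. If \eqref{doubling} holds at $x^*$ for radii up to $3r(S)$, then
\begin{equation}\label{p}
\nu(B(x^*,c_0r(S)))\ge p\,\nu(B(x^*,3r(S))),\qquad p=D^{-\lceil\log_2(3/c_0)\rceil}.
\end{equation}
So the next entering point causes a contraction with probability at least $p$. Up to the first time this fails, $\E r_n^k\le(1-pc_0)^nr_0^k$ for $k\ge1$, and therefore
\begin{equation}\label{sums}
\E\Big(\sum_n r_n\Big)^k\le C_kr_0^k,\qquad \E\,\#\{n:\rho<r_n\le2\rho\}\le C .
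\end{equation}
The constants depend only on $p$, $M$ and $k$. By Lemma~\ref{L:basic}(a), the first sum controls the distance travelled by the core.

The next two lemmas let us steer the process. Say that $S$ is \emph{$k$-lacunary about $B(y,\rho)$} if the distances $d_1\le\dots\le d_M$ from $y$ to its points satisfy $d_1\ge k\rho$ and $d_{i+1}\ge kd_i$.

\begin{lemma}\label{L:lacunary}
If $S$ is $20$-lacunary about $B(y,\rho)$, then any $M$ successive arrivals in $B(y,\rho)$ all enter and together replace $S$. During these steps the set $\Keep$ lies in $B(x,4r(S))$, for every $x\in S$.
\end{lemma}

\begin{proof}
While points of $S$ remain, let $R$ be the largest distance from $y$ to one of them. The centre of mass of the $N$ points is within $\frac{20R}{19N}+\frac R{20}<0.41R$ of $y$. Its distance from some old point therefore exceeds $0.59R$, and its distance from each new point is less than $0.46R$. So an old point is thrown out. The last claim follows from Lemma~\ref{L:basic}(a).
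\end{proof}

Given $0<\delta<1$ and $0<\kappa\le1/2$, let $n_0$ be the least integer with $(1-c_0)^{n_0}\le\delta$, and put
$$a_1=c_0\delta/4,\qquad a_{n+1}=\kappa a_n/100,\qquad \mathcal A_n(x)=\{z:\kappa a_n\le|z-x|\le a_n\}.$$
In the next lemma, a point \emph{belongs} to $x\in S$ if it is $x$ or it arrived in a target $T_n(x)$.

\begin{lemma}\label{L:steer}
Let $r(S)\le1$, and let targets $T_n(x)\subset\overline B(x,a_1)$ be given for $x\in S$ and $n\le n_0$. There is a rule which at the $n$th step, as long as $r>\delta$, selects $x\in S$ so that any arrival in $T_n(x)$ causes a contraction. If the arrivals follow this rule, then $r\le\delta$ after at most $n_0$ steps.

Suppose that at that time all core points belong to the same $x$, and that $T_n(x)\subset\mathcal A_n(x)$ for all $n$. Then the core is $50$-lacunary about $B(y,\kappa a_{n_0+1}/50)$ for every $y\in\mathcal A_{n_0+1}(x)$.
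\end{lemma}

\begin{proof}
Select the $x$ to which the current $x^*$ belongs. Then $T_n(x)\subset\overline B(x^*,2a_1)\subset B(x^*,c_0r)$. For the last claim, $|x-y|\in[\kappa a_{n_0+1},a_{n_0+1}]$, while a point of $\mathcal A_n(x)$ with $n\le n_0$ is at distance between $0.99\kappa a_n$ and $1.01a_n$ from $y$. Each step supplies only one point.
\end{proof}

\section{The core always converges}\label{S:conv}

The idea is that the core can avoid contracting only by moving to places of greater and greater mass. For $r>0$ define
$$m_r(x)=\inf_{0<\rho\le r}(r/\rho)^{d+1}\nu(B(x,\rho)).$$
Note that $r^{-d-1}m_r(x)$ does not decrease as $r$ decreases. For every ball $B$ of radius $4r$ and every $t>0$,
\begin{equation}\label{light}
\nu\{x\in B:m_r(x)<t\}\le Ct .
\end{equation}
Indeed, such an $x$ satisfies $\nu(B(x,2^{-k}r))<t2^{-(k-1)(d+1)}$ for some $k\ge1$. Cover $B$ by $C2^{kd}$ sets of diameter less than $2^{-k}r$. Each one containing such an $x$ has mass at most $t2^{-(k-1)(d+1)}$, and summing over $k$ gives \eqref{light}. In particular, $m_r>0$ holds $\nu$-a.e.

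\begin{proof}[Proof of Theorem~\ref{T:conv}]
If $r$ reaches $0$, the core no longer moves. Suppose that an initial point stays in the core forever. The core then stays in a compact subset of $\supp\nu$, on which $\nu(B(x,\rho))$ is bounded below for each $\rho>0$. By Lemma~\ref{L:basic}(b), $r\to0$, so the core converges. We may therefore start from a core consisting of sampled points, for which
$$\ell(S):=\min_{x\in S}m_{r(S)}(x)>0 .$$

Divide time into epochs. An epoch that starts from $S$, with $r=r(S)$ and $\ell=\ell(S)$, ends as soon as one of the following happens:
\begin{enumerate}
\item the value of $r$ has fallen to at most $(1-c_0)r$;
\item a point $z$ with $m_r(z)<4\ell$ enters;
\item no point of $S$ remains.
\end{enumerate}
During the epoch, all entering points lie in a fixed ball of radius $4r$. Until it ends, all core points have $m_r\ge\ell$, so event 1 occurs at rate at least $(c_0/2)^{d+1}\ell$. By \eqref{light}, points with $m_r<t\ell$ enter at rate at most $Ct\ell$. Hence the epoch is finite, and if $\pi$ is the probability of event 1, the probability that such a point enters is at most $Ct\pi$.

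Let $\ell'$ be the minimum of $m_r$ over the final core. It follows that event 2 has probability at most $C\pi$, that $\E\log_+(\ell/\ell')\le C\pi$, and that $\log_+(\ell/\ell')$ has a bounded second moment. If neither 1 nor 2 occurs, then $\ell'\ge4\ell$. For a constant $b>0$, the function
$$\Psi(S)=\log\big(\ell(S)\,r(S)^{-d-1}\big)-b\log r(S)$$
therefore increases over the epoch by at least
$$X=-\log_+(\ell/\ell')+\mathbf 1(\text{neither 1 nor 2})+bc_0\mathbf 1(\text{event 1}).$$
We have $\E X\ge1-C\pi+bc_0\pi\ge1$ when $b$ is large, and $\E X^2$ is bounded uniformly in $S$. By the strong law for martingales, $\Psi$ grows at least linearly in the number of epochs. Since $\ell(S)$ is bounded above, $r$ decays exponentially in the number of epochs. The core moves by $O(r)$ in each epoch, so it converges.
\end{proof}

\section{Escaping from a null set}\label{S:escape}

In this section $\nu$ has a density but need not be regular. Fix a Borel set $A$ with $\lambda(A)=0$. For a core $S$ and a cube $Q$, define
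$$v(S)=\P(\xi\notin A\mid Y(0)=S),\qquad W(Q)=\lambda(Q)^{-M}\int_{Q^M}v\,d\nu^{\otimes M}.$$

\begin{prop}\label{P:escape}
For $0<\theta\le1$ and $\Lambda\ge1$ there is $w=w(d,M,\theta,\Lambda)>0$ with the following property. Let $Q_0$ be a cube, and let $E\subset Q_0$ be a Borel set with $\lambda(E)\ge\theta\lambda(Q_0)$. Suppose that every dyadic subcube $Q$ of $Q_0$ that meets $E$ satisfies $\Lambda^{-1}\le\nu(Q)/\lambda(Q)\le\Lambda$. Then $W(Q_0)\ge w$.
\end{prop}

By scaling we take $Q_0=[0,1)^d$. Unless otherwise indicated, the constants in this section depend only on $d$ and $M$.

\subsection{The Lebesgue process}

Let $S_0$ consist of $M$ independent uniform points in a ball of radius $\rho_0$, which will be small. At step $n$, offer to the core $S_n$ a uniform point $z_n$ of $B(\mu(S_n),8r_n)$. The successive distinct cores form the chain $Y$ for $\nu=\lambda$. Each step is a contraction with probability bounded below, so \eqref{sums} holds. Let the \emph{margin} $\Delta_n$ be the difference between the two largest distances of the points of $S_n\cup\{z_n\}$ from their centre of mass.

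\begin{lemma}\label{L:lebesgue}
The following hold with constants independent of $\rho_0$.
\begin{itemize}
\item[(a)] The balls $B(\mu(S_n),8r_n)$, $n\ge\tau(\rho)$, lie in $B(\xi,R_\rho\rho)$, where $R_\rho\ge1$ and $\E R_\rho^{d+1}\le C$.
\item[(b)] The number $J(\rho,h)$ of steps $n<\tau(\rho)$ with $\Delta_n\le h$ has mean at most $C(h/\rho)^{1/3}$.
\item[(c)] There are $c_1,c_*>0$ such that for $\rho\le\rho_0$, with probability at least $c_*$, some $S_n$ with $n\ge\tau(\rho)$ is $50$-lacunary about $B(\xi,c_1\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{sums}. The point $z_n$ falls within $t\rho$ of $S_n$ with probability at most $M(t\rho/r_n)^d$. Summing over $n<\tau(\rho)$ by \eqref{sums}, and including the initial points, we get
\begin{equation}\label{sep}
\P\Big(\min_{n\le\tau(\rho)}\sep(S_n)\le t\rho\Big)\le Ct\qquad(\rho\le2M\rho_0).
\end{equation}

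(b) If $\Delta_n\le h$, two squared distances from the centre of mass differ by at most $Cr_nh$. For two core points, this difference is an affine function of $z_n$ whose gradient has norm at least $2\sep(S_n)/N$. For $z_n$ and a core point, \eqref{identity} confines $z_n$ to a shell of thickness $C\sqrt{r_nh}$. Hence
$$\P(\Delta_n\le h\mid S_n)\le C(h/\sep(S_n))^{1/2}.$$
Consider the steps with $\rho'<r_n\le2\rho'$; there are none unless $\rho'<2M\rho_0$. By \eqref{sep}, \eqref{sums} and the Markov property, the expected number of them with $\sep(S_n)\le t\rho'$ is at most $Ct$. So the expected number with $\Delta_n\le h$ is at most $Ct+C(h/(t\rho'))^{1/2}$. Take $t=(h/\rho')^{1/3}$ and sum over $\rho'=\rho,2\rho,4\rho,\dots$.

(c) Measure lengths in units of $\rho$. By \eqref{sep}, for a fixed small $t$ we have $\sep(S_{\tau(\rho)})>t$ with probability at least $1/2$. Apply Lemma~\ref{L:steer} with $\delta=t/2$, $\kappa=1/2$ and $T_n(x)=\mathcal A_n(x)$. The entering points follow the rule with probability bounded below. At the end all core points belong to one $x$, because $\delta+2a_1<t$. With probability bounded below, the next $M$ entering points fall in a fixed tiny ball in the middle of $\mathcal A_{n_0+1}(x)$, and by Lemma~\ref{L:lacunary} they form the core. If the ball is small enough, \eqref{sums} then gives $\xi\in\mathcal A_{n_0+1}(x)$ with probability at least $1/2$. Take $c_1=a_{n_0+1}/100$.
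\end{proof}

Translate the whole trajectory so that its limit $\xi$ is an independent uniform point of $Q_0$, and call the resulting law $\Q$. Under $\Q$, all translation-invariant features of the trajectory are independent of $\xi$. So if $\Gamma$ is a random set that moves with the trajectory under translations, then
\begin{equation}\label{transport}
\Q(y\in\Gamma)\le\E\lambda(\Gamma)\qquad\text{for every }y\in\R^d .
\end{equation}
Let $\mathcal C$ be the event that all the balls $B(\mu(S_n),8r_n)$ lie in $Q_0$. By Lemma~\ref{L:lebesgue}(a), $\Q(\mathcal C)\ge1-C\rho_0$.

The measure $\Q$ is dominated by the integral of all translates of the original law. Under that integral, $S_0$ has density at most $\lambda(B(0,\rho_0))^{1-M}$. Hence, on $\mathcal C$, the measure $\Q$ is at most $C(\rho_0)$ times the law of the Lebesgue process started from independent uniform points of $Q_0$.

\subsection{Revealing the points digit by digit}

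Start the $\nu$-process from $M$ independent points with law $\nu$ conditioned on $Q_0$. We simulate it while knowing, for each point, only a dyadic cube that contains it, called its \emph{cell}. Initially each cell is $Q_0$. There are two kinds of \emph{query}:
\begin{itemize}
\item A \emph{refinement} asks which child of its cell contains a given point.
\item A \emph{proposal} samples a new point from $\nu$ conditioned on a finite union $U$ of dyadic cubes of equal side, and asks which of these cubes contains it.
\end{itemize}
The \emph{size} of a query is the side of its possible answers. Given the record of answers, the points are independent, each with law $\nu$ conditioned on its cell. So the probability of each answer is proportional to its $\nu$-mass.

Put $c_2=\min\{c_1/(2\sqrt d),\,1/(10M\sqrt d)\}$. Each round has three parts.
\begin{itemize}
\item[(i)] For $h=1,\frac12,\frac14,\dots$, refine the core points until their cells have side at most $h$. Let $\hat r$ be the value of $r$ for the centres of the cubes of side $h$ containing them. Stop when $h\le c_2\hat r$.
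\item[(ii)] Make a proposal from the union $U$ of the cubes of side $h$ within distance $6\hat r$ of the one containing the oldest core point $x$.
\item[(iii)] For $h'=h,h/2,\dots$, refine all $N$ points until their cells have side at most $h'$. Stop when the cells determine which point is thrown out.
\end{itemize}
Since $|\hat r-r|\le M\sqrt d\,h$, at the end of (i) we have
$$c_2r/3\le h\le2c_2r,\qquad B(x,5r)\subset U\subset B(\mu,8r),$$
where $\mu$ is the centre of mass of the core. Thus $U\supset\Keep$, and the simulation is exact. The complete record determines $\xi$. Write $\P^\nu$ and $\P^\lambda$ for the laws of the simulation under $\nu$ and $\lambda$.

Under $\Q$ we run the simulation on the event $\mathcal C$, using the points $z_n$ as proposals and skipping those outside $U$. Part (iii) stops once $4\sqrt d\,h'<\Delta_n$, and we always have $\Delta_n\le Cr_n$. So there is a constant $C_1$ with the following property.
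\begin{quote}
$(*)$ If a query of size at most $h$ is made at step $n$, then $\Delta_n\le C_1h$, and all its possible answers lie within $C_1h$ of $S_n\cup\{z_n\}$.
\end{quote}
Say that a dyadic cube is \emph{touched} if it contains a possible answer to some query.

\begin{lemma}\label{L:reveal}
Let $Q$ be a dyadic cube of side $h$. Under $\Q$:
\begin{itemize}
\item[(a)] the expected number of queries having $Q$ as a possible answer is at most $C\lambda(Q)$;
\item[(b)] $Q$ is touched with probability at most $C\lambda(Q)$;
\item[(c)] the probability that $Q$ is touched and $\dist(\xi,Q)>Kh$ is at most $\eps_K\lambda(Q)$, where $\eps_K\to0$ as $K\to\infty$.
\end{itemize}
The constants do not depend on $\rho_0$.
\end{lemma}

\begin{proof}
(a) Points proposed from time $\tau(h)$ onwards are born with cells smaller than $h$. So each query of size $h$ is either one of at most $M$ refinements of the points of $S_{\tau(h)}$, or is made at one of the $J(h,C_1h)$ steps given by $(*)$. Each step has at most $N+1$ queries of size $h$. Apply \eqref{transport}, with $y$ the centre of $Q$, to balls of radius $Ch$ about the points concerned, and use Lemma~\ref{L:lebesgue}(b).

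(b), (c) Let $\rho=2^kh$ with $k\ge0$. By $(*)$, \eqref{transport} and Lemma~\ref{L:lebesgue}(b), $Q$ is touched before $\tau(\rho)$ with probability at most $C2^{-k/3}\lambda(Q)$. If it is touched later, then $\dist(\xi,Q)\le C2^kR_\rho h$. Taking $k=0$ gives (b). The probability in (c) is at most
$$C\lambda(Q)\big(2^{-k/3}+2^{kd}\,\E[R_\rho^d;\,C2^kR_\rho>K]\big)\le C\lambda(Q)\big(2^{-k/3}+2^{k(d+1)}/K\big).$$
Choose $k$ large and then $K$ large.
\end{proof}

Call a query \emph{safe} if all its possible answers meet $E$. For a safe query, let $p_i$ and $q_i$ be the probabilities of its answers under $\lambda$ and $\nu$, and define its \emph{cost} to be $\sum_i(p_i-q_i)^2/q_i$. Let $V$ be the total cost of all safe queries. A \emph{hole} is a maximal dyadic subcube of $Q_0$ that misses $E$. On $\mathcal C$, every unsafe query touches a hole.

\begin{lemma}\label{L:compare}
(a) $\E_\Q V\le C(\Lambda)$.

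(b) Let $H$ be an event determined by the record up to a possibly infinite stopping time. Suppose that on $H$ all queries up to that time are safe and have total cost at most $V_0$. Then $\P^\nu(H)\ge c(\rho_0)e^{-V_0}\Q(H\cap\mathcal C)^2$.
\end{lemma}

\begin{proof}
(a) Obtain $g$ from $f\mathbf 1_{Q_0}$ by replacing it on each hole by its average there. Then $0\le g\le2^d\Lambda$ a.e., and $g$ and $f$ have the same average on each dyadic cube meeting $E$. Let $g_j$ be the function obtained by averaging $g$ over dyadic cubes of side $2^{-j}$.

The cost of a safe query is at most $C(\Lambda)$ times the squared oscillation of these averages among its possible answers. By Lemma~\ref{L:reveal}(a),
$$\E_\Q V\le C(\Lambda)\sum_{j\ge0}\ \sum_{e\in\mathbb Z^d,\,|e|\le C}\|g_j(\cdot+2^{-j}e)-g_j\|_2^2 .$$
Put $D_i=g_i-g_{i-1}$, with $g_{-1}=0$. Since $D_i$ is constant on dyadic cubes of side $2^{-i}$, for $i\le j$ we have $\|D_i(\cdot+2^{-j}e)-D_i\|_2\le C2^{(i-j)/2}\|D_i\|_2$. By Young's inequality for sequences, the double sum is at most $C\sum_i\|D_i\|_2^2=C\|g\|_2^2$.

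(b) Stop the record also just before any query that is unsafe or would bring the total cost above $V_0$. Let $L_n$ be the likelihood ratio $d\P^\lambda/d\P^\nu$ of the stopped record after $n$ queries. Then $L_n^2/\prod_{i\le n}(1+\text{cost}_i)$ is a $\P^\nu$-martingale, so $\E^\nu L_n^2\le e^{V_0}$. Thus $L_n$ converges in $L^2$, and the Cauchy--Schwarz inequality gives $\P^\lambda(H)^2\le e^{V_0}\P^\nu(H)$. Finally, $\Q(H\cap\mathcal C)\le C(\rho_0)\P^\lambda(H)$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:escape}}

If $E$ nearly fills $Q_0$, all queries are likely to be safe. Otherwise we show that, before any unsafe query, the process has a good chance of being able to move into a cube where $E$ is denser.

By Lemmas~\ref{L:lebesgue}, \ref{L:reveal} and \ref{L:compare}, we can choose $\rho_0,\eps,K,k,V_0$, in this order, so that $c_12^k>K+\sqrt d$ and each of the following events has $\Q$-probability at most $c_*/10$:
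\begin{itemize}
\item[(E1)] $\mathcal C$ fails;
\item[(E2)] $\xi$ lies in a given set of volume at most $\eps$, or a member of a given family of disjoint dyadic cubes of total volume at most $\eps$ is touched;
\item[(E3)] a member $Q$ of a given family of disjoint dyadic subcubes of $Q_0$ is touched, and $\dist(\xi,Q)>K\side(Q)$;
\item[(E4)] $J(c_12^kh,C_1h)\ge1$, for a given $h$;
\item[(E5)] $V>V_0$.
\end{itemize}
Only $V_0$ depends on $\Lambda$. Fix $\Lambda$, and let $w(\theta)$ be the infimum of $W(Q_0)$ over all data satisfying the hypotheses. We prove that $w(1-\eps)>0$, and that
$$w(\theta)\ge c(\Lambda)\min\{1,w(\theta/(1-\eps))\}\qquad(\theta<1-\eps).$$
Finitely many applications of this inequality give the proposition. Note that $W(Q_0)\ge\Lambda^{-M}\P^\nu(\xi\notin A)$.

\emph{Case 1: $\lambda(E)\ge1-\eps$.} The holes have total volume at most $\eps$, and $\Q(\xi\in A)=0$. So with $\Q$-probability at least $1/2$, the event $\mathcal C$ holds, all queries are safe, $V\le V_0$ and $\xi\notin A$. Lemma~\ref{L:compare}(b) gives $\P^\nu(\xi\notin A)\ge c(\Lambda)$.

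\emph{Case 2: $\theta\le\lambda(E)<1-\eps$.} Call a dyadic subcube \emph{rich} if $E$ has density at least $\lambda(E)/(1-\eps)$ in it. Let $\mathcal H$ be the family of maximal dyadic subcubes of $Q_0$ that have a rich child. Then
\begin{equation}\label{rich}
W(Q)\ge2^{-dM}w(\theta/(1-\eps))\qquad(Q\in\mathcal H).
\end{equation}
No member of $\mathcal H$ is rich, and by Lebesgue's density theorem these members cover almost all of $E$. Hence they have total volume at least $1-\eps$. Every hole lies inside a member of $\mathcal H$ or is disjoint from all of them, and the holes of the second kind have total volume at most $\eps$.

If some $Q\in\mathcal H$ has side greater than $2^{-k}\rho_0$, we are done, since $W(Q_0)\ge\lambda(Q)^MW(Q)$. Assume that there is no such cube.

For $\xi\in\bigcup\mathcal H$, let $Q(\xi)$ be a largest member $Q$ of $\mathcal H$ with $\dist(\xi,Q)\le K\side(Q)$. Let $h$ be its side and put $\rho=2^kh\le\rho_0$. Then $Q(\xi)\subset B(\xi,c_1\rho)$. Since $h$ is a function of $\xi$, it is independent of the translation-invariant events in Lemma~\ref{L:lebesgue}(c) and (E4). So with $\Q$-probability at least $c_*/2$, all of the following hold:
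\begin{itemize}
\item $\mathcal C$ occurs, $V\le V_0$ and $\xi\in\bigcup\mathcal H$;
\item no hole of the second kind is touched, nor is any member of $\mathcal H$ of side greater than $h$;
\item $J(c_1\rho,C_1h)=0$;
\item some core $S_n$ with $r_n\le\rho$ is $50$-lacunary about $B(\xi,c_1\rho)$.
\end{itemize}
Suppose that they do. Lacunarity gives $r_n>c_1\rho$. By $(*)$, all queries made before $\tau(c_1\rho)$ have size greater than $h$, so they touch no member of $\mathcal H$ of side at most $h$. All these queries are therefore safe.

Consider the end of part (i) in the first round with core $S_n$. The cells have diameter at most $c_1\rho$, so every configuration compatible with them is $20$-lacunary about $B(\xi,c_1\rho)$. The coming proposal is safe, so $\nu(U)\le\Lambda\lambda(U)\le C_2\Lambda\lambda(Q(\xi))$, for a constant $C_2$.

This suggests the following stopping time for the record. Let $\sigma$ be the first end of a part (i) at which there are a cube $Q\in\mathcal H$ and a ball containing $Q$ such that every configuration compatible with the cells is $20$-lacunary about the ball, and $\nu(U)\le C_2\Lambda\lambda(Q)$. We have shown that, with $\Q$-probability at least $c_*/2$, $\mathcal C$ holds and $\sigma$ is reached by safe queries of total cost at most $V_0$. By Lemma~\ref{L:compare}(b), $\P^\nu(\sigma<\infty)\ge c(\Lambda)$.

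At time $\sigma$, Lemma~\ref{L:lacunary} applies, and the sets $\Keep$ in that lemma lie in $U$. So the conditional probability that the next $M$ entering points fall in $Q$ and that then $\xi\notin A$ is at least
$$\nu(U)^{-M}\int_{Q^M}v\,d\nu^{\otimes M}\ge(C_2\Lambda)^{-M}W(Q).$$
Together with \eqref{rich}, this completes the proof. \qed

\section{Proof of Theorem 2}\label{S:ac}

We first turn a uniform chance of escape into almost sure escape. As before, $v(S)$ is the probability that $\xi\notin A$ when the initial core is $S$.

\begin{prop}\label{P:zeroone}
Let $\nu$ be regular and have a density, and let $A\subset\supp\nu$ be compact. Suppose that there are $c>0$ and $0<\kappa<1/3$ such that for all $y\in A$ and $\rho<c$ there is a set
$$T(y,\rho)\subset\{z:2\kappa\rho\le|z-y|\le(1-\kappa)\rho\}$$
of diameter at most $\kappa\rho/100$ with
\begin{equation}\label{target}
\int_{T(y,\rho)^M}v\,d\nu^{\otimes M}\ge c\,\nu(B(y,\rho))^M .
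\end{equation}
Then $\P(\xi\in A)=0$.
\end{prop}

\begin{proof}
By compactness, \eqref{doubling} holds with a single $D$ for all small balls centred in the support and close to $A$. Call a core \emph{near} if both its value of $r$ and its distance from $A$ are below a small fixed threshold. By \eqref{sums} there is $K\ge1$ such that, for the cores considered below,
\begin{equation}\label{far}
v(S)\ge1/2\quad\text{if some point of $S$ is more than $Kr(S)$ from $A$.}
\end{equation}
Since $v\le1$, \eqref{target} gives $\nu(T(y,\rho))\ge c^{1/M}\nu(B(y,\rho))$. Iterating over scales, we find $\beta>0$ such that
\begin{equation}\label{reverse}
\nu(B(y,t\rho))\le Ct^\beta\nu(B(y,\rho))\qquad(y\in A,\ \rho<c,\ t>0\text{ with }t\le3).
\end{equation}
Here the range $1<t\le3$ follows from doubling, after decreasing $c$ if necessary.

Fix $0<t<1$. Call a near core \emph{$\rho$-good} if $r\le\rho$ and no ball $B(y,t\rho)$ with $y\in A$ contains two of its points.

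\emph{Step 1: $v(S)\ge c(t)>0$ if $S$ is $\rho$-good and $\rho$ is small.} Measure lengths in units of $\rho$, and apply Lemma~\ref{L:steer} with $\delta=t/(4K)$. The targets of $x\in S$ are chosen as follows.
\begin{itemize}
\item If some $y\in A$ is within $\kappa a_{n_0+1}$ of $x$, fix one, and put $T_n(x)=T(y,a_n)\subset\mathcal A_n(x)$ for $n\le n_0+1$.
\item Otherwise put $T_n(x)=B(x,\kappa a_{n_0+1}/(4KM))$ for all $n$.
\end{itemize}
Throughout the steering, $\Keep\subset B(x,6)$ for each $x\in S$. By doubling, each target has mass at least $c(t)\nu(B(x,6))$. So the entering points follow the rule with probability at least $c(t)$, and then $r\le\delta$.

If some core point is now more than $t/4$ from $A$, apply \eqref{far}. Otherwise the core lies within $t/2$ of one point of $A$. Since $a_1<t/2$ and $S$ is good, all core points then belong to a single $x$. If $x$ is of the second type, \eqref{far} applies again. If it is of the first type, the core is $50$-lacunary about a ball containing $T_{n_0+1}(x)$. Lemma~\ref{L:lacunary}, \eqref{target} and doubling then give $v\ge c(t)$.

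\emph{Step 2: good cores are likely.} Fix $n_1$, and let $\sigma$ be the first $n\ge n_1$ at which $Y(n)$ is not near. Let $n_1\le n<\min(\sigma,\tau(\rho))$. Suppose that $x\in Y(n)$ is within $t\rho$ of a point $y\in A$. Then $B(y,r_n)\subset B(x^*,3r_n)$, so $\nu(\Keep(Y(n)))\ge p\,\nu(B(y,r_n))$ by \eqref{p}. By \eqref{reverse}, the next entering point falls within $2t\rho$ of $x$ with probability at most $C(t\rho/r_n)^\beta$.

By \eqref{sums}, the sum of these probabilities over $x$ and $n$ has mean at most $Ct^\beta$. As the points of $Y(n_1)$ are distinct,
$$\limsup_{\rho\to0}\P\big(\sigma=\infty,\ Y(\tau(\rho))\text{ is not $\rho$-good}\big)\le Ct^\beta .$$
On $\{\xi\in A\}$, L\'evy's zero--one law gives $v(Y(n))\to0$. By Step 1, $Y(\tau(\rho))$ is then not $\rho$-good for any sufficiently small $\rho$. Hence $\P(\xi\in A,\sigma=\infty)\le Ct^\beta$. Let $t\to0$ and then $n_1\to\infty$.
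\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ac}]
(a) The points satisfying \eqref{thick} with a given $c$ form a closed set. By inner regularity we may assume that $A$ is a compact subset of one of these sets. Since $f=0$ a.e.\ on $A$, a Lebesgue density point of $A$ would violate \eqref{thick}. So $\lambda(A)=0$.

Let $y\in A$ and let $\rho$ be small. Multiply $\nu$ by a constant so that $\nu(B(y,\rho))=\rho^d$. By \eqref{thick} and doubling, $f\ge c'$ on a set $E_0\subset B(y,\rho/2)$ with $\lambda(E_0)\ge c'\rho^d$. For a small fixed $\kappa$, at least half of $E_0$ lies outside $B(y,3\kappa\rho)$. So the annulus in Proposition~\ref{P:zeroone} contains a cube $Q_0$ of diameter $\kappa\rho/100$ with $\lambda(E_0\cap Q_0)\ge2\theta\lambda(Q_0)$, for a fixed $\theta>0$.

Delete from $E_0\cap Q_0$ all dyadic subcubes in which $E_0$ has density below $\theta/2$, and all those on which $f$ has average above $\Lambda$. This removes volume at most $\theta\lambda(Q_0)/2+\rho^d/\Lambda$. On a dyadic cube meeting the remaining set $E$, the average of $f$ lies between $c'\theta/2$ and $\Lambda$. For a large fixed $\Lambda$, Proposition~\ref{P:escape} therefore applies to $E$, and gives \eqref{target} with $T(y,\rho)=Q_0$.

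(b) Choose $B(y',c\rho/2)\subset B(y,\rho/2)$ missing $A$, with $y'\in\supp\nu$. Put $T(y,\rho)=B(y',c''\rho)$, where $c''$ is small. As in \eqref{far}, $v\ge1/2$ on $T(y,\rho)^M$, and doubling gives \eqref{target}.

In both cases Proposition~\ref{P:zeroone} finishes the proof.
\end{proof}

\section{The limit can be singular}\label{S:singular}

We find a spiral along which the core is driven inwards while mass decays faster than volume. The process must sometimes leave the spiral, so we repeat the pattern inside each of its parts. Constants in this section depend only on $d\ge2$.

\subsection{A spiral}

\begin{lemma}\label{L:spiral}
There are a rotation $O$, a unit vector $p_0$, and numbers $0<a<1$, $0<q<a^d$ and $\zeta>0$ with the following property. Put $\Phi=aO$ and $p_k=\Phi^kp_0$ for $k\in\mathbb Z$. For $s\in[0,1]$, let $b_s$ be the centre of mass of $s\delta_{p_0}+\sum_{k\ge1}q^k\delta_{p_k}$. Then
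$$|p_k-b_s|+\zeta\le|p_0-b_s|\le|p_{-k}-b_s|-\zeta\qquad(k\ge1,\ s\in[0,1]).$$
\end{lemma}

\begin{proof}
Let $n=\lfloor d/2\rfloor$ and $\gamma=4^{-n}<1/d$, and work in $\mathbb C^n\subset\R^d$. Put $t_i=3\cdot4^{-i}$ for $i<n$ and $t_n=4^{1-n}$, so that $\sum t_i=1$. Let $p_0=(\sqrt{t_i})_{i\le n}$, and let $O$ rotate the $i$th coordinate by the angle $\alpha_i=\omega^i$. We claim that for small $\omega$,
\begin{equation}\label{cos}
\sum_it_i\sum_{l=1}^k\cos(l\alpha_i)\ge-0.9\,\gamma k\qquad(k\ge1).
\end{equation}
Indeed, $k^{-1}\sum_{l\le k}\cos(l\alpha)$ is within $\alpha$ of $\sin(k\alpha)/(k\alpha)$, and this ratio is at least $-0.22$. Let $i$ be the largest index with $k\alpha_i\ge\sqrt\omega$. Uniformly in $k$ as $\omega\to0$, the ratios for smaller indices tend to $0$ and those for larger indices tend to $1$. (If there is no such $i$, they all tend to $1$.) The left side of \eqref{cos}, divided by $k$, is thus at least $-0.22t_i+\sum_{l>i}t_l-o(1)\ge-0.88\gamma-o(1)$.

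Fix $\omega$, and put $q=e^{-\eps}$ and $a=e^{-\gamma\eps}$, so that $q<a^d$. Summing a geometric series gives $b_s=\eps\beta_s+O(\eps^2)$ as $\eps\to0$, where the $i$th coordinate of $\beta_s$ is
$$\sqrt{t_i}\,\Big(s-\tfrac12+\tfrac{\mathrm i}2\cot\tfrac{\alpha_i}2\Big).$$
For fixed $k\in\mathbb Z$,
$$|p_0-b_s|-|p_k-b_s|=\eps\big(\gamma k+\beta_s\cdot(O^kp_0-p_0)\big)+O(\eps^2).$$
For $k\ge1$, the formula for the Dirichlet kernel gives
\begin{align*}
\beta_s\cdot(O^kp_0-p_0)&=\sum_it_i\Big(\sum_{l=1}^k\cos(l\alpha_i)+(1-s)(1-\cos k\alpha_i)\Big),\\
-\beta_s\cdot(O^{-k}p_0-p_0)&=\sum_it_i\Big(\sum_{l=1}^k\cos(l\alpha_i)+s(1-\cos k\alpha_i)\Big).
\end{align*}
By \eqref{cos}, both required inequalities hold for $k$ in any fixed range $1\le k\le k_0$, once $\eps$ is small. Choose $k_0$ with $\gamma k_0>4\max_s|\beta_s|$. For $k>k_0$ and small $\eps$ they also hold, because $|1-a^{\pm k}|\ge1-a^{k_0}>3|b_s|$.
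\end{proof}

Note that $b_s$ runs over the points $u\,\Phi b_1+(1-u)p_0$ with $q\le u\le1$.

\subsection{The set $\B$}

Let $N$ be large, and put $j=\lceil M^{1/3}\rceil$ and $\eta=1/(20N)$. A \emph{block} is a closed ball with an assigned mass. The block of depth $0$ is the unit ball with mass $1$. A block is subdivided in two phases.

\emph{Splitting.} Replace a ball of centre $y$ and radius $\rho$ by the two balls of centres $y\pm\rho e_1/2$ and radius $\eta\rho$, each with half the mass. Do this for $j$ generations. The resulting $2^j$ balls are the \emph{leaves} of the block.

\emph{Spiral.} Rescale a leaf to be $\overline B(0,2)$ with mass $1$. For $0\le k<M$, place in it the ball $\overline B(p_k,\eta a^k)$, with mass $(1-q)q^k$ and \emph{label} $k$. Add the \emph{central} ball $\overline B(\Phi^Mb_1,\eta a^M)$, with mass $q^M$ and label $M$. All these balls are the \emph{children} of the block, and are blocks of the next depth.

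For large $N$, balls produced from the same ball have disjoint tenfold dilates, which are contained in that ball. By Lemma~\ref{L:basic}(a), a core that lies in any ball of the construction stays there and rejects all arrivals outside it.

The \emph{density} of a block is its mass divided by the $d$th power of its radius. Passing to a child of label $k$ multiplies the density by at most $\Lambda(q/a^d)^k$, where $\Lambda=(2\eta^{-j-1})^d$. Since $\log\Lambda=o(M)$, for large $N$,
\begin{equation}\label{density}
\text{this factor is at most $\Lambda$ always, and at most $\Lambda^{-1}$ for a central child.}
\end{equation}
Call a block \emph{terminal} if its density exceeds $1$, and subdivide only the non-terminal blocks. In a terminal block of mass $m$, place the concentric closed ball of radius $(m/\Lambda)^{1/d}$. It fits, by \eqref{density}. Let $Z$ be the set of points that lie in non-terminal blocks of every depth, and let $\B$ be the union of $Z$ and these terminal balls.

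The $d$th powers of the radii of the blocks of depth $i$ sum to at most $10^{-di}$. Hence $\lambda(Z)=0$, and the non-terminal blocks of depth $i$ have total mass at most $10^{-di}$. It follows that the uniform distribution $\nu$ on $\B$ gives each ball of the construction its assigned mass. The set $\B$ is compact and is the closure of its interior, and $\partial\B$ is the union of $Z$ and countably many spheres.

We check that \eqref{doubling} holds at all scales, with $D$ independent of $N$. Regard the spiral phase as a sequence of binary divisions, the $k$th of which separates label $k$ from the larger labels. Then $\B$ is repeatedly divided into pieces, with these properties: both parts of a piece receive a fixed fraction of its mass; their distance is at least a fixed fraction of its diameter; and a bounded number of divisions halves the diameter.

Let $x\in\B$. If $x$ lies in a terminal ball of diameter at least $\rho$, then $B(x,2\rho)$ meets no other part of $\B$, and convexity gives \eqref{doubling} with constant $2^d$. Otherwise $B(x,\rho)$ contains the largest piece around $x$ of diameter less than $\rho$, and $\B\cap B(x,2\rho)$ lies in a piece a bounded number of divisions above that one. This proves \eqref{doubling}. In particular, \eqref{p} holds with $p\ge M^{-C}$.

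\subsection{Following the spiral}

\emph{Stage $i$} begins when the core first lies in a block of depth $i$, and ends when it first lies in a child of that block. We consider only stages in non-terminal blocks. A stage is \emph{ready} if at its beginning no leaf of the block contains two core points. It is \emph{successful} if it ends in a central child.

\begin{lemma}\label{L:success}
Given the past, a ready stage is successful with probability $1-o(1)$, uniformly as $N\to\infty$.
\end{lemma}

\begin{proof}
We count arrivals from the beginning of the stage. The purpose of the splitting phase is to supply a nearly independent sample in one leaf.

Suppose that the core lies in a ball of that phase, but not in either of its two sub-balls, and that a point arrives in the ball. If the $N$ points split unevenly between the sub-balls, the point thrown out belongs to the minority, since $4\eta<1/N$. The same sub-ball then has a strict majority at all later arrivals, and the core ends up in it. So the winning sub-ball loses points only at even splits.

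Each arrival produces an even split with probability at most $1/2$, so the expected number of even splits is at most $1$ per generation. By Markov's inequality, with probability $1-o(1)$ the following holds when the core first lies in a leaf. The core contains all arrivals in that leaf so far, except for at most $M^{3/4}$ \emph{lost} ones. It contains at most one other point, because the stage is ready.

In each leaf, the successive arrivals are independent. Use the rescaled coordinates of the leaf. Conditionally on having label greater than $k$, the centre of the child containing an arrival has mean $\Phi^{k+1}b_1$ and norm at most $a^k$. By Hoeffding's inequality, with probability at least $1-2^jM^Ce^{-c\sqrt M}=1-o(1)$, the following hold in every leaf and for every $k<M$:
\begin{itemize}
\item among the first $M$ arrivals of label at least $k$, at least $qM-M^{3/4}$ have label greater than $k$;
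\item for each $n\le2M$, the first $n$ arrivals of label greater than $k$ have sum within $CM^{3/4}a^k$ of $n\Phi^{k+1}b_1$.
\end{itemize}
Assume that all these events occur, and let $k$ be the smallest label in the core. We claim that the core always contains all arrivals so far of label greater than $k$, apart from the lost ones. This is true when the core first lies in the leaf.

Suppose that it is true now, with $k<M$, and let $n$ be the number of these arrivals. At least $M-1$ arrivals have label at least $k$, so $q-o(1)\le n/M\le1+o(1)$. In particular, the core does not lie in the child of label $k$. Its centre of mass is within $o(a^k)$ of
$$\tfrac nM\Phi^{k+1}b_1+\big(1-\tfrac nM\big)p_k,$$
and hence within $o(a^k)$ of $\Phi^kb_s$ for some $s\in[0,1]$.

We now use Lemma~\ref{L:spiral}, noting that the centre of the central child is a convex combination of the $p_l$ with $l\ge M$. An arrival of label less than $k$ is further than $\frac{M+1}{M-1}\rad$ from the centre of mass of the core, and is rejected by Lemma~\ref{L:basic}(a). Any other arrival in the leaf shifts the centre of mass by $o(a^k)$, so the point thrown out has label $k$. This preserves the claim. The stage is finite, since $r\to0$, and it can end only with $k=M$.
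\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:singular}]
It remains to show that most stages are ready. Let $L_i$ be the largest $m\ge1$ such that, during stage $i$, a point enters the core in a leaf of a block of depth $i+m$ and that leaf already contains a core point. Put $L_i=0$ if there is no such $m$.

During stage $i$, each child that contains a core point lies in $B(x^*,3r)$, since the core meets at least two children. A leaf of a block of depth $i+m$ has at most $2^{-jm}$ times the mass of the child containing it. By \eqref{p}, each entering point therefore falls in an occupied leaf of a block of depth $i+m$ with probability at most $M2^{-jm}/p$.

The stage has at most $CM^3$ contractions, because $\log r$ varies by $O(M)$ before its last step. So its expected number of entering points is at most $CM^3/p$. Given the past at the beginning of the stage,
\begin{equation}\label{collision}
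\P(L_i\ge m)\le M^C2^{-jm}\qquad(m\ge1).
\end{equation}

Stage $0$ is ready with probability at least $1-N^22^{-j}=1-o(1)$. Suppose that it is. If stage $l$ is not ready, consider the later of two core points that share a leaf. It entered during some stage $i<l$ with $L_i\ge l-i$. Put
$$X_i=L_i+\mathbf 1(\text{stage $i$ is ready but not successful}),$$
and $X_i=0$ once the core lies in a terminal block. Then at most $\sum_{i<l}X_i$ of the first $l$ stages are unsuccessful.

Fix $t>0$. By Lemma~\ref{L:success} and \eqref{collision}, for large $N$ the conditional mean of $e^{tX_i}$ given the past is at most $e^{t/2}$. So $\exp\big(t\sum_{i<l}(X_i-\frac12)\big)$ is a supermartingale. As the $X_i$ are integers, the maximal inequality gives
$$\P\Big(\sum_{i<l}X_i>l/2\text{ for some }l\Big)\le e^{-t/2}.$$
Outside this event, for every $l$ at least half of the first $l$ stages are successful. By \eqref{density} and induction on $l$, the core never lies in a block of density greater than $1$. Hence $\xi\in Z\subset\partial\B$ with probability at least $1-e^{-t/2}-o(1)$. Choose $t$ large and then $N$ large.
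\end{proof}

\section*{Appendix: A density whose limit point has an atom}

Let $d\ge1$ and $N\ge3$ be arbitrary. For $k\ge1$, let $\nu$ spread mass $1/(k(k+1))$ uniformly over $B(100^{-k}e_1,100^{-k-1})$, and give the points of this ball label $k$. If $N$ points have distinct labels, the one with the smallest label is furthest from their centre of mass.

Start from a core whose labels are distinct and at least $k_0$. An initial sample of $N$ independent points gives such a core with positive probability. Until an arrival repeats a label present in the core, the core carries the $M$ largest labels seen so far.

Let $k_t$ be the $M$th largest label seen after $t$ arrivals. A label has the law of $\lfloor1/U\rfloor$, with $U$ uniform on $(0,1)$. The second moment of the $M$th smallest of $t$ uniform variables is $O(t^{-2})$, so $\E k_t^{-2}\le\min(k_0^{-2},C_Mt^{-2})$. The probability that a repetition ever occurs is at most $\sum_tM\,\E k_t^{-2}\le C_M'/k_0$. If none occurs, then $\xi=0$. Taking $k_0$ large gives $\P(\xi=0)>0$.

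\end{document}
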